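\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ka}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\title{Flux vacua of small charge on the Fermat octic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study type IIB flux vacua on the double cover of $\IP^3$ branched along an octic, a Calabi--Yau threefold with $149$ complex structure moduli. The refined tadpole conjecture of Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL} predicts that fluxes which fix all these moduli have D3-charge greater than $149/3$. We show that this prediction fails.
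\\
- We give explicit integral fluxes of charge $40$ with a supersymmetric vacuum at which all $149$ moduli and the axio-dilaton are massive.
\\
- We give fluxes of charge $32$ which make the same fields massive at a vacuum with non-zero superpotential.
\\
The construction is based on Pham's description \cite{Pham} of the homology of Fermat hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a Calabi--Yau threefold and let $F,H\in H_3(X,\IZ)$ be two classes, called fluxes. They define the superpotential
\[ W(t,\tau)=\int_F\Omega_t-\tau\int_H\Omega_t \]
of Gukov, Vafa and Witten \cite{GVW}. Here $\Omega_t$ is a holomorphic three-form on a deformation $X_t$ of $X$ and $\tau\in\IH$ is the axio-dilaton. In type IIB string theory this function is used to give a mass to the parameters $t$ and $\tau$ \cite{GKP}. The price is the D3-charge $Q=\frac12|F.H|$, which may not exceed a topological bound, the tadpole.

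Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL} conjectured that fixing many moduli is expensive. Their \emph{Type IIB Tadpole Conjecture A}, with the refined value of the constant, says that
\begin{equation}\label{Conj} Q>\tfrac13\,h^{2,1} \end{equation}
whenever a large number $h^{2,1}$ of complex structure moduli of a smooth threefold is stabilized. The inequality is known to fail in non-geometric Landau--Ginzburg models \cite{RSW}, \cite{Wrase}. We know of no earlier counterexample on a smooth threefold with many moduli, all of which are stabilized (cf.\ section \ref{Comparison}).

We work with the following data.
\begin{itemize}
\item The threefold is the Fermat octic
\[ X=\{y^2=x_0^8+x_1^8+x_2^8+x_3^8\}\subset\IP(1,1,1,1,4), \]
with $h^{2,1}=149$. It underlies the weak coupling limit of F-theory over $\IP^3$, one of the two main examples of \cite{BBGL}.
\item The orientifold involution is $y\mapsto-y$. It preserves all $149$ moduli and allows fluxes of charge up to $76$.
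\end{itemize}

\begin{thm}[Theorem \ref{SusyThm}]\label{Main}
There are explicit classes $F,H\in H_3(X,\IZ)$ of charge
\[ Q=40<\tfrac{149}{3} \]
such that $W$ and $dW$ vanish at the Fermat point for $\tau=i$, and the $150\times150$ Hessian matrix of $W$ at this point is invertible.
\end{thm}

In Hodge theoretic terms, $F$ and $H$ span a sub-Hodge structure of type $(2,1)+(1,2)$ which survives in no non-trivial first order deformation of $X$.

The proof has three steps. First we describe integral cycles by integer valued functions on the group $\mu_8^4$, and express periods and intersection numbers by their Fourier coefficients. Then we write down a function with values in $\IZ[i]$ and only eight non-zero Fourier coefficients, all of them small. Its integrality comes from a parity argument. Finally we split the Hessian into three blocks and use its symmetries to reduce each block to a few linear equations, which can be solved by hand.

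The conjecture also covers vacua with $W\neq0$. For those the same method gives a smaller charge.

\begin{thm}[Theorem \ref{NonSusyThm}]\label{Second}
There are explicit classes $F,H\in H_3(X,\IZ)$ of charge
\[ Q=32<\tfrac{149}{4} \]
for which the Fermat point and $\tau=i$ form a non-degenerate vacuum with $W\ne0$.
\end{thm}

No threshold for ``large'' is specified in \cite{BBGL}, but the examples offered there in support of the refined bound include ones with $57$ and $128$ moduli. Our theorems show that (\ref{Conj}) is false within the range of that evidence. They do not exclude a linear bound with a smaller constant.

\section{Flux vacua for Calabi--Yau threefolds}\label{Framework}
This section fixes our conventions, which are those of \cite{GKP} and \cite{BBGL}. Integral homology is always taken modulo torsion.

\subsection{Fluxes}
Let $X$ be a Calabi--Yau threefold with a holomorphic involution $\iota$ acting by $-1$ on $H^3(X,\IQ)$. Then every class is odd under $\iota$ and may be used as a flux. In the notation of \cite{BBGL} we have $h^{2,1}_-=h^{2,1}$.

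\begin{defn}
A \emph{flux} is a pair $F,H\in H_3(X,\IZ)$. Its \emph{charge} is $Q=\frac12|F.H|$.
\end{defn}

This is the left hand side of the conjectured inequality \cite[(3.16)]{BBGL}. The factor $\frac12$ accounts for the quotient by $\iota$.

\subsection{Vacua}
Let $X_t$ be the local universal deformation of $X$, with coordinates $t_u$. We extend $F$ and $H$ by parallel transport.

\begin{defn}
A point $(t,\tau)$ is a \emph{vacuum} if integration over $F-\tau H$ vanishes on $H^{2,1}(X_t)\oplus H^{0,3}(X_t)$. The vacuum is \emph{supersymmetric} if moreover $W(t,\tau)=0$. It is \emph{non-degenerate} if the differential of these $h^{2,1}+1$ complex equations is invertible as an $\IR$-linear map.
\end{defn}

The first condition says that the Poincar\'e dual of $F-\tau H$ is imaginary self-dual. A non-degenerate vacuum is isolated. The scalar potential, which is a squared norm of the equations, has positive definite Hessian there. Thus $\tau$ and all the $t_u$ are massive.

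By Griffiths transversality a frame of $H^{2,1}(X_t)$ is given by
\begin{equation}\label{Frame}
\chi_u=\partial_u\Omega_t-\frac{\int\partial_u\Omega_t\wedge\bar\Omega_t}{\int\Omega_t\wedge\bar\Omega_t}\,\Omega_t ,\qquad \partial_u=\partial/\partial t_u .
\end{equation}
It follows that the supersymmetric vacua are the points with $W=dW=0$. Such a vacuum is non-degenerate exactly if the Hessian of $W$ is invertible.

\section{Periods of the octic}
We write $\zeta=e^{2\pi i/8}$ and $\one=(1,1,1,1)$. For $a\in\IZ^4$ we set $|a|=\sum_j a_j$.

\subsection{Construction of the family}
The set
\[ U=\{u\in\{0,\dots,6\}^4 : |u|=8\} \]
has $149$ elements. Let $X_t$ be the double cover of $\IP^3$ given by
\[ y^2=P_t(x):=x_0^8+x_1^8+x_2^8+x_3^8-\sum_{u\in U}t_u\,x^u . \]
The monomials $x^u$ form a basis of the Jacobi ring of $P_0$ in degree $8$, so this is the local universal deformation of $X=X_0$. It carries the three-forms
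\[ \Omega_t=\nu/y,\qquad \nu=\tfrac18\sum_j(-1)^jx_j\,dx_0\wedge\dots\widehat{dx_j}\dots\wedge dx_3 . \]

The involution $\iota:y\mapsto-y$ has quotient $\IP^3$, hence acts by $-1$ on $H^3$. Its fixed locus is a smooth octic surface, of Euler number $304$. This gives $b_3(X)=300$. With the D7-branes placed on the fixed locus, the tadpole is $304/4=76$ by \cite[(2.9)]{BBGL}.

\subsection{Integral cycles}
Consider the Milnor fibre $M=\{P_0=1\}\subset\IC^4$ and the simplex $\Delta=M\cap\IR_{\ge0}^4$, oriented by $\nu$. The group $\mu_8^4$ acts on $M$, and we put $J=(\zeta,\zeta,\zeta,\zeta)$. The map
\[ \varpi:M\to X,\quad x\mapsto(x:1) \]
is an unramified Galois covering of $\{y\neq0\}$ with group $\langle J^2\rangle$ of order four. It satisfies $\varpi\circ J=\iota\circ\varpi$.

The set
\[ \ka=\{a\in\{1,\dots,7\}^4 : |a|\equiv4 \bmod 8\} \]
has $1,149,149,1$ elements with $|a|=4,12,20,28$ respectively. It is stable under $a\mapsto a^*:=8\cdot\one-a$.

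\begin{defn}
A function $n:\mu_8^4\to\IC$ is \emph{admissible} if it has the form
\[ n(z)=\sum_{a\in\ka}r(a)\,z^a . \]
We extend $r$ by zero to $(\IZ/8)^4$, and set
\[ c(n)=\sum_{z\in\mu_8^4}n(z)\,z^{-1}\Delta,\qquad [n]=\tfrac18\,\varpi_*c(n)\in H_3(X,\IC). \]
\end{defn}

Let $L\subset\IZ[\mu_8]$ be the augmentation ideal. Then $L^{\otimes4}\otimes\IC$ consists of the functions whose sum over each single variable is zero, and it contains the admissible ones. For these functions $c(n)$ is a cycle, because the $j$-th factor of $\mu_8^4$ fixes the face $x_j=0$ of $\Delta$.

\begin{prop}\label{Integral}
If $n$ is admissible and takes values in $\IZ$, then $[n]\in H_3(X,\IZ)$.
\end{prop}
\begin{proof}
Let $C=\langle J\rangle$, and let $\IZ_-$ be the $C$-module $\IZ$ on which $J$ acts by $-1$. Since $n(Jz)=-n(z)$, the function $n$ is an invariant of $L^{\otimes4}\otimes\IZ_-$. Dimension shifting along $0\to L\to\IZ[C]\to\IZ\to0$ and the periodicity of Tate cohomology give
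\[ \hat H^0(C,L^{\otimes4}\otimes\IZ_-)\cong\hat H^{-4}(C,\IZ_-)\cong\hat H^0(C,\IZ_-)=0 . \]
Hence $n=\sum_{k=0}^7(-J)^kn'$ for some $n'\in L^{\otimes4}$. As $\iota_*=-1$, we obtain $[n]=\varpi_*c(n')$.
\end{proof}

\subsection{Period integrals and intersection numbers}
For a vector $a$ of positive integers we abbreviate
\[ \Gamma_a=\prod_j\Gamma(a_j/8),\qquad s(a)=\prod_j2\sin(\pi a_j/8). \]

\begin{prop}\label{Periods}
Let $u_1,\dots,u_k\in U$ and $a=\one+u_1+\dots+u_k$. For admissible $n$ we have
\[ \partial_{u_1}\cdots\partial_{u_k}\Big|_{t=0}\int_{[n]}\Omega_t=\frac{r(a)\,\Gamma_a}{8\sqrt\pi}. \]
\end{prop}
\begin{proof}
For small $t$ the map $x\mapsto(x:\sqrt{P_t(x)})$ carries $c(n)$ to the parallel transport of $8[n]$. So the period equals $\frac18\int_{c(n)}P_t^{-1/2}\nu$. On $M$ the derivative of $P_t^{-1/2}$ at $t=0$ is $\pi^{-1/2}\,\Gamma(k+\frac12)\,x^{a-\one}$. Dirichlet's integral gives
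\[ \int_{z^{-1}\Delta}x^{a-\one}\nu=z^{-a}\,\frac{\Gamma_a}{8^4\,\Gamma(k+\frac12)} . \]
Now use $\sum_zn(z)z^{-a}=8^4r(a)$.
\end{proof}

\begin{thm}[Pham \cite{Pham}, see also \cite{Looijenga}]
Let $g_0,\dots,g_3$ be the standard generators of $\mu_8^4$ and $\delta=\prod_j(1-g_j)\,\Delta$. Up to a global sign, the intersection number $\delta.g\delta$ in $M$ is the coefficient of $g$ in
\[ \big(1-(g_0g_1g_2g_3)^{-1}\big)\prod_j(1-g_j). \]
\end{thm}

\begin{prop}\label{Intersection}
For admissible $n,n'$ with coefficients $r,r'$ we have, with a global sign,
\[ [n].[n']=\pm512\,i\sum_{a\in\ka}(-1)^{(|a|-4)/8}\,\frac{r(a)\,r'(a^*)}{s(a)} . \]
\end{prop}
\begin{proof}
The Fourier transform of Pham's formula reads
\[ c(n).c(n')=\pm8^4\sum_{a\in\ka} r(a)\,r'(a^*)\,\frac{1-\zeta^{|a|}}{\prod_j(1-\zeta^{a_j})}. \]
The numerator of the fraction is $2$ and the denominator is $e^{\pi i|a|/8}s(a)$. Both cycles are invariant under the four deck transformations of $\varpi$. Therefore $[n].[n']=\frac4{64}\,c(n).c(n')$.
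\end{proof}

In particular the $300$ classes $[z^a]$, $a\in\ka$, form a basis of $H_3(X,\IC)$. Define $\omega_a\in H^3(X,\IC)$ by
\[ \int_{[n]}\omega_a=\frac{r(a)\,\Gamma_a}{8\sqrt\pi} . \]

\begin{cor}\label{Hodge}
If $|a|=8k+4$, then $\omega_a$ has type $(3-k,k)$. The classes $\omega_a$ are orthogonal for the Hodge metric, and
\[ \Big|\int_X\omega_a\wedge\bar\omega_a\Big|=\frac{\pi^3}{2^{11}}\,\frac{\Gamma_a}{\Gamma_{a^*}} . \]
\end{cor}
\begin{proof}
By Proposition \ref{Periods} the class $\omega_a$ is a $k$-th derivative of $\Omega_t$, so it lies in step $3-k$ of the Hodge filtration. Its conjugate is a multiple of $\omega_{a^*}$ and lies in step $k$. This gives the type. Proposition \ref{Intersection} gives the orthogonality and the value $\Gamma_a^2\,s(a)/(64\pi\cdot512)$ for the integral. Finally $\Gamma_a\Gamma_{a^*}s(a)=16\pi^4$ by the reflection formula.
\end{proof}

\subsection{A criterion for non-degenerate vacua}
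For an admissible function $n$, for $e\in\IZ^4$ and for $u\in U$ we set
\begin{gather*}
g(e)=\begin{cases}r(e+\one)\,\Gamma_{e+\one}&\text{if } e\in\{0,\dots,6\}^4,\\0&\text{otherwise,}\end{cases}\\
v(u)=\overline{r((u+\one)^*)}\;\Gamma_{u+\one},\qquad
h(u)=\Gamma_{u+\one}/\Gamma_{(u+\one)^*}.
\end{gather*}
We use the last formula also for $u=0$.

\begin{prop}\label{Criterion}
Let $n$ be admissible with values in $\IZ[i]$, and suppose that $r(a)=0$ unless $|a|\in\{4,20\}$. Write $[n]=F-iH$ with real classes $F,H$.
\begin{enumerate}
\item[i)] The pair $(F,H)$ is a flux of charge $Q=128\sum_a|r(a)|^2/s(a)$.
\item[ii)] The point $(t,\tau)=(0,i)$ is a vacuum. It is supersymmetric if and only if $r(\one)=0$.
\item[iii)] This vacuum is non-degenerate if the system
\begin{equation}\label{Linear}
\begin{aligned}
\sum_{u'\in U}g(u+u')\,t_{u'}+v(u)\,\theta+g(0)\,\frac{h(u)}{h(0)}\,\bar t_u&=0\qquad(u\in U),\\
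\sum_{u\in U}v(u)\,t_u+g(0)\,\bar\theta&=0
\end{aligned}
\end{equation}
has no non-zero solution $(t,\theta)\in\IC^{150}$.
\end{enumerate}
\end{prop}
\begin{proof}
The functions $\operatorname{Re}n$ and $\operatorname{Im}n$ are admissible, so $F$ and $H$ are integral by Proposition \ref{Integral}. We have $[n].[\bar n]=2i\,F.H$, and all terms of the sum in Proposition \ref{Intersection} have the same sign. This proves i). Part ii) follows from Corollary \ref{Hodge}.

For iii) we linearize the equations
\[ \int_{F-\tau H}\chi_u=0,\qquad\int_{F-\bar\tau H}\Omega_t=0 . \]
By (\ref{Frame}), Corollary \ref{Hodge} and the Hodge--Riemann relations, we have to first order
\[ \chi_u=\omega_{u+\one}+\sum_{u'}t_{u'}\,\xi_{uu'}+\bar t_u\,\frac{h(u)}{h(0)}\,\Omega_0, \]
where $\xi_{uu'}$ is $\partial_u\partial_{u'}\Omega_t|_{t=0}$ with its $(3,0)$-component removed. If all entries of $u+u'$ are at most $6$, then $\xi_{uu'}=\omega_{u+u'+\one}$. Otherwise Proposition \ref{Periods} shows that $\xi_{uu'}$ is zero or of type $(2,1)$, so its integral over $[n]$ vanishes. Now insert $H=([\bar n]-[n])/2i$ and $\theta=i(\tau-i)/2$. After multiplication by $8\sqrt\pi$ the linear terms of the equations become (\ref{Linear}).
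\end{proof}

The shape of (\ref{Linear}) is familiar from the mass matrix of Denef and Douglas \cite{DD}.

\section{The supersymmetric vacuum}

\subsection{The flux}
Put $Z=z_0z_1z_2z_3$ and consider
\begin{multline}\label{Flux}
n(z)=\frac{Z^4}{2}\big(z_0^2z_1^2+z_2^2z_3^2+z_0^2z_2^2+z_1^2z_3^2+z_0^2z_3^2-i\,z_1^2z_2^2\big)\\
+\frac{1-i}{4}\,Z^3\big(z_0^4z_1^4+z_2^4z_3^4\big).
\end{multline}
The exponents are the six permutations of $(6,6,4,4)$, together with $(7,7,3,3)$ and $(3,3,7,7)$. They all lie in $\ka$ and have $|a|=20$.

\begin{prop}\label{FluxIntegral}
The function (\ref{Flux}) takes values in $\IZ[i]$. The associated flux has charge $40$.
\end{prop}
\begin{proof}
The first summand is half the sum of six fourth roots of unity, whose product is $-iZ^6$. Modulo $2$ such a sum is $0$ if the number of imaginary terms is even, and $1+i$ if it is odd.

Suppose $Z^4=-1$. Then the product is real, so the first summand lies in $\IZ[i]$. The second summand vanishes, since $z_0^4z_1^4=-z_2^4z_3^4$.

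Suppose $Z^4=1$. Then the product is imaginary, so the first summand lies in $\frac{1+i}2+\IZ[i]$. The second summand is a unit of $\IZ[i]$ times $\frac{1-i}2$, and the total lies again in $\IZ[i]$.

Finally $s(6,6,4,4)=8$ and $s(7,7,3,3)=2$, which gives
\[ Q=128\,\big(6\cdot\tfrac14\cdot\tfrac18+2\cdot\tfrac18\cdot\tfrac12\big)=40. \qedhere \]
\end{proof}

\subsection{The Hessian}
For this flux $g(0)=0$, so the system (\ref{Linear}) is $\IC$-linear. The duplication formula gives
\[ \Gamma(\tfrac38)\Gamma(\tfrac78)=2^{1/4}\sqrt\pi\,\Gamma(\tfrac34),\qquad
\Gamma(\tfrac18)\Gamma(\tfrac58)=2^{3/4}\sqrt\pi\,\Gamma(\tfrac14). \]
We multiply $g$ by $2\zeta/(\pi\Gamma(\frac34)^2)$ and $v$ by $2\zeta^{-1}/(\pi\Gamma(\frac14)^2)$. We also multiply the row and the column with index $u$ by $\lambda^{u_0-u_1-u_2+u_3}$, where $\lambda^4=\zeta^{-1}$. These operations do not change the rank. Afterwards the non-zero coefficients are as follows.
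\[
\begin{array}{c|c|c}
e&g(e)&v(6\cdot\one-e)\\\hline
(6,6,2,2),\ (2,2,6,6)&1&2\\
(5,5,3,3),\ (3,3,5,5)&\zeta&\zeta^{-1}\\
(5,3,5,3),\ (3,5,3,5)&\zeta&\zeta^{-1}\\
(5,3,3,5),\ (3,5,5,3)&1&1
\end{array}
\]

We label $u\in U$ by $k=u_0+u_1$ and $d=(u_0-u_1,\,u_2-u_3)$. The labels range over
\begin{equation}\label{Range}
\begin{gathered}
0\le k\le8,\qquad d_1\equiv d_2\equiv k \bmod 2,\\
|d_1|\le\min(k,12-k),\qquad|d_2|\le\min(8-k,4+k).
\end{gathered}
\end{equation}
Write $t_k(d)$ for the unknowns, and set $t_k(d)=0$ outside this range. Define the operator
\[ (Sf)(d)=\zeta f(d+(2,2))+\zeta f(d-(2,2))+f(d+(2,-2))+f(d-(2,-2)). \]
The equation of (\ref{Linear}) with label $(k,-d)$ then reads
\begin{multline*}
E_k(d):\qquad t_{4-k}(d)+\zeta\,t_{6-k}(d)+\zeta\,t_{10-k}(d)+t_{12-k}(d)\\
+(St_{8-k})(d)+v_k(d)\,\theta=0,
\end{multline*}
and the last equation is $E_\tau:\ \sum v_k(d)\,t_k(d)=0$. Here
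\begin{gather*}
v_0(0,0)=v_8(0,0)=2,\qquad v_2(0,0)=v_6(0,0)=\zeta^{-1},\\
v_4(\pm(2,2))=\zeta^{-1},\qquad v_4(\pm(2,-2))=1,
\end{gather*}
and all other $v_k(d)$ vanish.

The system is the direct sum of three square blocks:
\begin{enumerate}
\item[I.] $k$ odd, with $72$ unknowns;
\item[II.] $k$ even and $d_1+d_2\equiv2\bmod4$, with $36$ unknowns;
\item[III.] $k$ even and $d_1+d_2\equiv0\bmod4$, together with $\theta$, with $42$ unknowns.
\end{enumerate}
Each block is invariant under the commuting involutions
\[ (k,d)\mapsto(k,-d),\qquad(k,d_1,d_2)\mapsto(8-k,d_2,d_1), \]
which act trivially on $\theta$. Hence it suffices to consider solutions with
\begin{equation}\label{Signs}
t_k(-d)=\varepsilon\,t_k(d),\qquad t_{8-k}(d_2,d_1)=\sigma\,t_k(d_1,d_2),\qquad\theta=\varepsilon\theta=\sigma\theta
\end{equation}
for signs $\varepsilon,\sigma$. We abbreviate $\alpha=\varepsilon\sigma\zeta$, so that $\alpha^2=i$.

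\subsection{Invertibility of the three blocks}

\begin{prop}\label{BlockI}
Block I is invertible.
\end{prop}
\begin{proof}
We show that it is invertible over $\IZ[\zeta]/(1-\zeta)=\IF_2$. Over this field the block is also invariant under changing the signs of $d_1$ and $d_2$ separately. Together with the second involution these changes generate a group of order $8$. A $2$-group acting on a non-zero $\IF_2$-vector space has a non-zero fixed vector. So we only need to show that an invariant solution is zero.

An invariant solution is determined by the nine numbers $a_q=t_1(1,q)$ and $b_{pq}=t_3(p,q)$, where $p\in\{1,3\}$ and $q\in\{1,3,5\}$. They satisfy
\begin{align*}
E_1(1,1)&:\ a_1+a_3=0, & E_3(1,5)&:\ a_5+b_{15}+b_{31}+b_{33}=0,\\
E_1(1,3)&:\ a_1+a_3+b_{13}+b_{31}=0, & E_3(3,1)&:\ a_3+b_{11}+b_{15}+b_{35}=0,\\
E_1(1,5)&:\ b_{15}=0, & E_3(3,3)&:\ b_{11}+b_{15}+b_{33}=0,\\
E_3(1,1)&:\ b_{13}+b_{31}+b_{33}=0, & E_3(3,5)&:\ b_{31}=0,\\
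E_3(1,3)&:\ a_3+b_{11}=0.
\end{align*}
Thus $b_{15},b_{31},b_{13},b_{33},b_{11},a_3,a_1,b_{35},a_5$ vanish, in this order.
\end{proof}

\begin{prop}\label{BlockII}
Block II is invertible.
\end{prop}
\begin{proof}
Equation $E_2(0,6)$ says $t_2(0,6)=0$. A solution satisfying (\ref{Signs}) is then determined by the values $a,b,c,f$ of $t_0,t_2,t_4,t_6$ at $(0,2)$ and by
\[ p_\pm=t_2(\pm2,4),\qquad q_\pm=t_4(\pm2,4). \]
With $\mu=\alpha+\sigma$ the equations are
\begin{align*}
E_0(0,2)&:\quad \mu a+c+\zeta f=0,\\
E_2(0,2)&:\quad (1+\mu)b+\zeta c=0,\\
E_4(0,2)&:\quad a+\zeta b+\mu c+\zeta f+\zeta q_++q_-=0,\\
E_6(0,2)&:\quad \zeta a+\zeta c+(1+\mu)f+\zeta p_++p_-=0,\\
E_4(2,4)&:\quad \zeta p_++\sigma q_++\zeta c=0,\\
E_2(2,4)&:\quad (1+\sigma)p_++\zeta q_++\zeta f=0,\\
E_4(-2,4)&:\quad \zeta p_-+\alpha q_-+c=0,\\
E_2(-2,4)&:\quad (1+\alpha)p_-+\zeta q_-+f=0.
\end{align*}
The last two pairs have determinants $i-1-\sigma$ and $-\alpha$ with respect to $(p_+,q_+)$ and $(p_-,q_-)$. These numbers are non-zero, and so is $1+\mu$. Eliminating $p_\pm,q_\pm$ and $b$ leaves a system in $(a,c,f)$ with matrix
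\[ \begin{pmatrix}\mu&1&\zeta\\1&A&\zeta w\\\zeta&\zeta w&B\end{pmatrix}, \]
where
\[ w=1-\frac{i}{i-1-\sigma}+\frac1\alpha,\qquad B=\mu+\frac{i\sigma}{i-1-\sigma},\qquad A=B-w-\frac{i}{1+\mu}. \]
Its determinant is
\[ D=\mu(AB-iw^2)+2iw-iA-B . \]
This is a rational expression in $i,\sigma,\alpha$. The automorphism $\zeta\mapsto-\zeta$ of $\IQ(\zeta)$ fixes $i$, so we may assume $\alpha=\zeta$. Now reduce along $\IZ[\zeta]\to\IF_{17}$, $\zeta\mapsto2$. All denominators stay invertible, and we find
\[
\begin{array}{c|ccccc}
\sigma&\mu&w&B&A&D\\\hline
1&3&8&5&13&12\\
-1&1&9&0&6&13
\end{array}
\]
Hence $D\ne0$ in both cases.
\end{proof}

\begin{prop}\label{BlockIII}
Block III is invertible.
\end{prop}
\begin{proof}
Consider a solution satisfying (\ref{Signs}). The equations $E_4(\pm4,\pm4)$, $E_2(\pm2,\pm6)$ and $E_0(0,\pm4)$ have a single term each. For all choices of signs they give
\[ t_4(\pm2,\pm2)=t_2(\pm2,\pm6)=t_4(0,\pm4)=0 . \]
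Let $a,b,c$ be the values of $t_0,t_2,t_4$ at $(0,0)$. Put $p_\pm=t_2(\pm2,2)$ and $q=t_2(0,4)$. We have
\begin{align*}
E_0(0,0)&:\ c+\sigma\zeta b+2\theta=0, & E_2(2,2)&:\ p_++\sigma q+\sigma\zeta b=0,\\
E_4(0,0)&:\ (1+\sigma)(a+\zeta b)=0, & E_2(-2,2)&:\ p_-+\alpha q+\sigma b=0,\\
E_\tau&:\ (1+\sigma)(2a+\zeta^{-1}b)=0, & E_2(0,4)&:\ q+\sigma p_++\alpha p_-=0.
\end{align*}
If $\varepsilon=-1$, then $a=b=c=\theta=0$ by (\ref{Signs}). If $\sigma=-1$, then $c=\theta=0$ by (\ref{Signs}), and $E_0(0,0)$ gives $b=0$. If $\sigma=1$, then $E_4(0,0)$ and $E_\tau$ give $a=b=0$.

So $b=0$ in all cases. The right column yields $(1-\sigma^2-\alpha^2)q=-iq=0$, hence $q=p_\pm=0$. Equation $E_2(0,0)$ now reduces to
\[ \sigma\zeta a+\zeta c+\zeta^{-1}\theta=0 . \]
For $\sigma=-1$ this says $a=0$. For $\sigma=1$ it combines with $c=-2\theta$ to give $c=\theta=0$.

Up to (\ref{Signs}) the remaining unknowns are $t_0(0,4)$ and $t_4(\pm4,4)$. They vanish by $E_4(0,4)$ and $E_4(\pm2,2)$.
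\end{proof}

\begin{thm}\label{SusyThm}
The flux defined by (\ref{Flux}) has charge $40$, and $(t,\tau)=(0,i)$ is a non-degenerate supersymmetric vacuum.
\end{thm}
\begin{proof}
By Proposition \ref{FluxIntegral} we can apply Proposition \ref{Criterion}, and $r(\one)=0$. The system (\ref{Linear}) has only the zero solution by Propositions \ref{BlockI}, \ref{BlockII} and \ref{BlockIII}.
\end{proof}

\section{A vacuum with non-zero superpotential}
Here we use the function
\begin{equation}\label{FluxTwo}
n(z)=\tfrac14\big(Z+Z^5+Z^3z_0^4z_1^4+Z^3z_2^4z_3^4\big).
\end{equation}
Its exponents are $\one$, $(5,5,5,5)$, $(7,7,3,3)$ and $(3,3,7,7)$.

\begin{thm}\label{NonSusyThm}
The function (\ref{FluxTwo}) defines a flux of charge $32$, and $(t,\tau)=(0,i)$ is a non-degenerate vacuum with $W\neq0$.
\end{thm}
\begin{proof}
\emph{Step 1.} If $Z^4=-1$, then $n(z)=0$. If $Z^4=1$, then $n(z)=Z(1\pm Z^2)/2\in\IZ[i]$. So Proposition \ref{Criterion} applies. Since $s(\one)=(2-\sqrt2)^2$ and $s(5,5,5,5)=(2+\sqrt2)^2$, the charge is
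\[ Q=8\,\big((2-\sqrt2)^{-2}+(2+\sqrt2)^{-2}+1\big)=32 . \]

\emph{Step 2.} In the variables $y_u=t_u\sqrt{h(u)/h(0)}$ and $y_\tau=\theta$, the system (\ref{Linear}) takes the form $Ny+\bar y=0$ with a real symmetric matrix $N$. We must show that $\pm1$ are not eigenvalues of $N$. For $u,u'\in U$ we have $N_{uu'}=m(u+u')/\sqrt{h(u)h(u')}$, where the non-zero values of $m$ are
\begin{gather*}
m(6,6,2,2)=m(2,2,6,6)=\Gamma(\tfrac38)^2/\Gamma(\tfrac78)^2<4.74,\\
m(4,4,4,4)=\Gamma(\tfrac58)^4/\Gamma(\tfrac78)^4<3.01 .
\end{gather*}
Put $\gamma_j=\Gamma(j/8)/\Gamma(1-j/8)$. Then $\gamma_{8-j}=1/\gamma_j$ and
\[ \gamma_1\approx6.9141,\qquad\gamma_2\approx2.9587,\qquad\gamma_3\approx1.6524 . \]
Up to permutation there are thirteen vectors $u+\one$. The rounded values of $h(u)=\prod_j\gamma_{u_j+1}$ are as follows.
\[
\begin{array}{l|c||l|c}
u+\one&h(u)&u+\one&h(u)\\\hline
3333&7.46&1245&12.38\\
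2334&8.08&1146&16.16\\
2244,\ 2235,\ 2226,\ 1227&8.75&1155&17.51\\
1344,\ 1335,\ 1236,\ 1137&11.4&&
\end{array}
\]

\emph{Step 3.} The indices $(4,4,0,0)$, $(0,0,4,4)$, $(2,2,2,2)$ and $\tau$ span a diagonal block of $N$. In the complementary block we have $h>8$. Moreover $(2,2,2,2)$ is the only element of $U$ that is entrywise at most both $(6,6,2,2)$ and $(2,2,6,6)$. So the rows of the complementary block have non-negative entries with sum less than $(4.74+3.01)/8<1$. Its eigenvalues therefore lie in $(-1,1)$.

By the reflection formula the small block equals
\[ N_0=\begin{pmatrix}0&\rho^2&\rho&\rho\\\rho^2&0&\rho&\rho\\\rho&\rho&\varphi&\rho^2\\\rho&\rho&\rho^2&0\end{pmatrix},\qquad\rho=\tan\frac\pi8=\sqrt2-1, \]
with $\varphi=m(4,4,4,4)/\gamma_3^4\approx0.403$. The vector $(1,-1,0,0)$ has eigenvalue $-\rho^2$. On its orthogonal complement $N_0$ acts by
\[ N_1=\begin{pmatrix}\rho^2&\sqrt2\rho&\sqrt2\rho\\\sqrt2\rho&\varphi&\rho^2\\\sqrt2\rho&\rho^2&0\end{pmatrix}. \]
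For $0.39<\varphi<0.42$ one has $\det(N_1-1)>0.18$ and $\det(N_1+1)>0.88$. Hence $\pm1$ are not eigenvalues.
\end{proof}

\section{Relation to other work on the tadpole conjecture}\label{Comparison}
The two vacua have $Q/h^{2,1}\approx0.27$ and $0.21$, and both respect the tadpole $76$. The two examples with three-form fluxes in \cite[Table 1.1]{BBGL} have ratios $0.38$ and $0.46$.

\begin{rem}
Flux vacua on the octic, and vacua with $W=0$ at symmetric points, go back to Giryavets--Kachru--Tripathy--Trivedi \cite{GKTT} and DeWolfe--Giryavets--Kachru--Taylor \cite{DGKT}. They use fluxes invariant under the group of the mirror orbifold construction. Our fluxes are not invariant under this group, and the non-invariant terms are what makes (\ref{FluxTwo}) integral.

L\"ust and Wiesner \cite{LW} argued that for invariant fluxes on fourfolds a non-zero value of $W$ gives masses to a large part of the moduli, and that this may bypass the conjectured bound. Step 3 in the proof of Theorem \ref{NonSusyThm} exploits the same mass term. Coudarchet, Marchesano, Prieto and Urkiola \cite{CMPU} stabilized $51$ moduli of a threefold with a ratio just above the bound. Arguments in favour of linear growth near the boundary of the moduli space are given in \cite{GGHHP}. They do not apply to the Fermat point.
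\end{rem}

\begin{rem}
Counting massive fields by the rank of a pairing on the Jacobi ring at the Fermat point is the method of Braun--Valandro \cite{BV} and Braun--Fortin--Lopez Garcia--Villaflor Loyola \cite{BFLV}. They treat the sextic fourfold and find evidence for the conjecture. Landau--Ginzburg models were analysed in a similar way in \cite{BGWW} and \cite{RSW}. For the violations of the refined bound in that setting see \cite{RSW}, \cite{Wrase} and also \cite{Isolated}. Theorem \ref{Main} shows that supersymmetric violations are not a peculiarity of non-geometric backgrounds.
\end{rem}

\begin{rem}
Like the conjecture, our results concern the classical superpotential for the complex structure and the axio-dilaton. We make no claim about the K\"ahler modulus, the brane moduli or quantum corrections, and $\tau=i$ is not a point of weak coupling. We admit all integral classes as fluxes, as does the example \cite{DKMM} listed in \cite[Table 1.1]{BBGL}. We do not impose the evenness condition that is often used for toroidal orientifolds \cite{FP}. The versions of the conjecture for smooth elliptic fourfolds and for D7-brane moduli are not addressed here.
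\end{rem}

\end{document}
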